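\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ta}{\tilde a}
\newcommand{\tw}{\tilde w}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Correctors and optimal rates for measurable\\ almost translation-invariant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\dv(a(\cdot/\e)\nabla u^\e)=f$ when $a$ is only bounded, measurable and elliptic, and its discrete gradient $\delta a$ lies in $L^p(\R^d)$. For $1\le p<d$, we construct the corrector and estimate the homogenization error, without the H\"older continuity required in a theorem of Goudey. The rate is dictated by the integrability of the gradient of the periodic corrector, and it is optimal for every symmetric periodic background. For $p\ge d$, we identify all the homogenized limits through a local cell formula. The threshold for homogenization is the Lorentz space $L^{d,1}$. At this threshold, correctors exist for H\"older coefficients and may fail to exist for measurable ones.
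\end{abstract}

\section{Introduction}

This article concerns the limit $\e\to0$ in the problem
\begin{equation}\label{pb}
-\dv\big(a(\cdot/\e)\nabla u^\e\big)=f\ \text{ in }\Omega,\qquad u^\e=0\ \text{ on }\partial\Omega ,
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain, $d\ge2$ and $f\in L^2(\Omega)$. The matrix $a$ is measurable, possibly non-symmetric, and satisfies
\begin{equation}\label{ell}
a(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\Lambda|\xi|\qquad\text{for a.e. $x$ and all }\xi\in\R^d,
\end{equation}
with $0<\lambda\le\Lambda$. Its lack of periodicity is measured by the discrete gradient $\delta a=(\delta_ia)_{1\le i\le d}$, where $\delta_ia=a(\cdot+e_i)-a$. We assume that
\begin{equation}\label{hyp}
\delta a\in L^p(\R^d)\quad\text{for some }1\le p<\infty .
\end{equation}
Throughout, periodic means $\Z^d$-periodic and $Q=(0,1)^d$. For a periodic coefficient $b$ and $q\in\R^d$, let $w_{b,q}$ be the periodic solution with zero mean of $\dv(b(q+\nabla w_{b,q}))=0$, and put $W_{b,q}=q\cdot x+w_{b,q}$. The homogenized matrix is given by $b^*q=\int_Qb\nabla W_{b,q}$ \cite{BLP}. For a non-periodic coefficient, the corrector has to be sought on the whole space, as a solution in $H^1_{\rm loc}(\R^d)$ of
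\begin{equation}\label{cor}
-\dv\big(a(q+\nabla w_q)\big)=0\ \text{ in }\R^d,\qquad w_q(x)=o(|x|)\ \text{ as }|x|\to\infty .
\end{equation}

Blanc, Le Bris and Lions solved \eqref{cor} for periodic coefficients with a defect in $L^2$ \cite{BLL12}, and for H\"older coefficients with a defect in $L^r$ \cite{BLL18}. The corresponding rates, also for H\"older coefficients, are due to Blanc, Josien and Le Bris \cite{BJL}. Assumption \eqref{hyp} was introduced by Goudey \cite{G}. For $p<d$ and $p^*=dp/(d-p)$, he showed that $a=a_\per+\ta$, where $a_\per$ is periodic and the local averages of $|\ta|$ belong to $L^{p^*}$. When $a$ is uniformly H\"older continuous and $1<p<d$, his main theorem provides a corrector whose gradient has the same structure as $a$. He deduced the rate $\e^{\min(1,d/p^*)}$ for $p\ne d/2$, and he gave examples with $p\ge d$ in which $u^\e$ does not converge. He also suggested that large-scale regularity might make the H\"older assumption unnecessary, and he left the structure of the corrector open for $p=1$.

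Two stability results are relevant here. Braides, Dal Maso and Le Bris \cite{BDL} proved, with no regularity assumption, that a perturbation $\ta$ for which $|\ta|$ has zero mean does not change the homogenized matrix. Their method gives neither correctors nor rates. Jiang and Lin \cite{JL} proved that $L^r$ bounds for Riesz transforms are stable under perturbations whose averages decay algebraically, provided that the local bounds hold.

\subsection{Mathematical setting and preliminary approach}

Let $\ell^r(L^t)$ be the space of functions for which
\[
\|F\|_{r,t}=\Big\|\big(\|F\|_{L^t(Q+k)}\big)_{k\in\Z^d}\Big\|_{\ell^r}<\infty .
\]
The structure obtained in \cite{G} is that $w_q=w_{\per,q}+\tw_q$, with $\nabla\tw_q\in\ell^{p^*}(L^1)$ and $\delta\nabla\tw_q\in L^p$. Here and below, $w_{\per,q}$, $W_{\per,q}$ and $a^*$ are the objects associated with $b=a_\per$, and $u^*$ solves \eqref{pb} with the coefficient $a^*$. For a periodic $b$ we set
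\[
N_b=\Big(\sum_{i=1}^d|\nabla W_{b,e_i}|^2+|\nabla W_{b^T,e_i}|^2\Big)^{1/2},\qquad N=N_{a_\per}.
\]
To first order, the defect changes the effective matrix of the cell $Q+k$ by at most $\int_{Q+k}|\ta|N^2$. If $N$ is unbounded, a defect of very small volume can therefore have a large effect. To quantify this, we call $\tau>0$ \emph{admissible} if there is a constant $C_\tau$ such that
\begin{equation}\label{adm}
\int_Q\theta N^2\le C_\tau\Big(\int_Q\theta^p\Big)^{1/\tau}\qquad\text{for all measurable }\theta:Q\to[0,1].
\end{equation}
This is a property of $a_\per$ and $p$ alone. Lemma \ref{lem:adm} shows that admissible exponents always exist and satisfy $\tau\ge p$. The exponent $\tau=p$ is admissible if and only if $N^2\in L^{p'}(Q)$, and an exponent $\tau>p$ is admissible if and only if $N^2\in L^{\tau',\infty}(Q)$. Given an admissible $\tau$, we put
\[
\gamma=\frac{d-p}{\tau},\qquad
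\mu(R)=\begin{cases}R^{1-\gamma}&\text{if }\gamma<1,\\ (\log R)^{1-1/\tau}&\text{if }\gamma=1,\\ 1&\text{if }\gamma>1.\end{cases}
\]

Finally, for $2\le m<\infty$, we say that $a$ has property $(M_m)$ if, for $b=a$ and $b=a^T$ and uniformly in $x$,
\[
-\dv(b\nabla u)=\dv F\text{ in }B_2(x)\ \Longrightarrow\ \|\nabla u\|_{L^m(B_1(x))}\le C\big(\|\nabla u\|_{L^2(B_2(x))}+\|F\|_{L^m(B_2(x))}\big).
\]
By Meyers' theorem, \eqref{ell} alone implies $(M_m)$ for some $m>2$. Uniformly continuous coefficients satisfy it for every $m$.

\subsection{Main results}

\subsubsection{The case $p<d$}

\begin{theorem}\label{th1}
Assume \eqref{ell} and \eqref{hyp} with $1\le p<d$, and let $\tau$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For every $q\in\R^d$, problem \eqref{cor} has a solution $w_q=w_{\per,q}+\tw_q$, unique up to a constant. It satisfies $\nabla\tw_q\in\ell^{2d/\gamma}(L^2)$ and
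\begin{equation}\label{growth}
|w_q(x)-w_q(y)|\le C|q|\,\mu(2+|x-y|)\qquad\text{for all }x,y\in\R^d.
\end{equation}
\item Let $\Omega$ be of class $C^{1,1}$, $\Omega_1\Subset\Omega$ and $\e\le1/2$. Normalize $w_q(0)=0$ and set $R^\e=u^\e-u^*-\e\sum_jw_{e_j}(\cdot/\e)\partial_ju^*$. Then
\[
\|u^\e-u^*\|_{L^2(\Omega)}\le C\e^{\min(1,\gamma)}\|f\|_{L^2(\Omega)},\qquad
\|\nabla R^\e\|_{L^2(\Omega_1)}\le C\e\,\mu(1/\e)\|f\|_{L^2(\Omega)} .
\]
\item If $(M_m)$ holds with $m>2$, then $\tau=\max(p,\frac m{m-2})$ is admissible and, for this $\tau$,
\[
\nabla\tw_q\in\ell^{d/\gamma}(L^{m'}),\qquad\delta\nabla\tw_q\in\ell^\tau(L^{m'}).
\]
If $a\in C^{0,\alpha}(\R^d)$ and $p>1$, then $\nabla\tw_q\in\ell^{p^*}(L^p)\cap C^{0,\alpha}(\R^d)$ and $\delta\nabla\tw_q\in L^p(\R^d)$.
\end{enumerate}
\end{theorem}

The last sentence of (iii) recovers the corrector of \cite{G}. If $\tau=p$, then $\gamma=d/p^*$. The exponent of \cite{G} thus persists for an arbitrary measurable defect as soon as $N^2\in L^{p'}$, for instance when $a_\per$ alone is H\"older continuous. The next theorem shows that no other loss or gain is possible.

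\begin{theorem}\label{th2}
Let $1\le p<d$ and $0<\beta\le1$, let $\Omega$ be of class $C^{1,1}$, and let $a_\per$ be symmetric, periodic and satisfy \eqref{ell}. Suppose that $(d-p)/\beta$ is not admissible. Then there exist a symmetric coefficient $a$ with periodic part $a_\per$, with $\frac12a_\per\le a\le a_\per$ and $\delta a\in L^p$, a function $f\in C_c^\infty(\Omega)$ and an index $i$ such that
\[
\limsup_{\e\to0}\frac{\|u^\e-u^*\|_{L^2(\Omega)}}{\e^\beta}=\infty,\qquad
\limsup_{|x|\to\infty}\frac{|w_{e_i}(x)|}{|x|^{1-\beta}}=\infty,\qquad
\nabla\tw_{e_i}\notin\ell^{d/\beta}(L^1).
\]
\end{theorem}

Hence, for a symmetric background and $0<\beta\le1$, \emph{the $L^2$ error is $O(\e^\beta)$ for all coefficients with this background if and only if $(d-p)/\beta$ is admissible}. In Remark \ref{rem:cyl}, the optimal exponent is computed for a family of backgrounds and can be arbitrarily small. So the corrector survives the removal of the H\"older assumption, whereas the rate and the property $\nabla\tw_q\in\ell^{p^*}(L^1)$ of \cite{G} do not. Remark \ref{rem:end} treats the logarithm in \eqref{growth} and answers the question for $p=1$ in the negative.

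\subsubsection{The case $p\ge d$}

For $k\in\Z^d$, let $a_k$ be the periodic extension of $a|_{Q+k}$, and define $\bar a=(a_k)^*$ on $Q+k$. As in locally periodic homogenization \cite{BLP}, this local cell formula carries all the macroscopic information. We express this in terms of H-convergence \cite{T}.

\begin{theorem}\label{th3}
Assume \eqref{ell}.
\begin{enumerate}[label=(\roman*)]
\item Assume \eqref{hyp}, or only that $\fint_{B_R}|\delta a|\to0$ as $R\to\infty$. For any sequence $\e_n\to0$, $a(\cdot/\e_n)$ H-converges to $A$ in $\Omega$ if and only if $\bar a(\cdot/\e_n)$ does.
\item If $\delta a\in L^d$, the H-limits are exactly the cluster points, as $R\to\infty$, of the constant matrices $A_R=\fint_{B_R}\bar a$. Thus $u^\e$ converges for every $f$ if and only if the symmetric part of $A_R$ has a limit.
\item If $\int|\delta a|(1+|x|)^{1-d}dx<\infty$, there is a periodic $a_\per$ such that $\fint_{B_R}|a-a_\per|\to0$, and $a(\cdot/\e)$ H-converges to $a_\per^*$. This applies if $\delta a\in L^{d,1}$, and in particular if $p<d$.
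\item If $\delta a\in L^{d,1}$ and $a\in C^{0,\alpha}(\R^d)$, then \eqref{cor} has a solution with bounded gradient.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:ce} shows that these statements are sharp. In particular, the H\"older assumption cannot be dropped in (iv). We do not address rates for $p\ge d$, nor the optimality of Theorem \ref{th1} for non-symmetric backgrounds.

\medskip
Section \ref{s2} collects the properties of the coefficient and the tools we borrow. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{th3} and the counter-examples.

\section{Properties of the coefficient and preliminary results}\label{s2}

We write $[F]_{x,R}=(\fint_{B_R(x)}|F|^2)^{1/2}$ and $F^\e=F(\cdot/\e)$ for coefficients and correctors. Repeated indices are summed, and $(\dv S)_j=\partial_kS_{jk}$ for a matrix field $S$. A function $u$ is $b$-harmonic if $\dv(b\nabla u)=0$. Constants may depend on the data in the hypotheses, but never on $\e$, $f$, radii or centers.

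\subsection{Discrete Hardy and Sobolev inequalities, the case $p<d$}

The first lemma refines \cite[Proposition 1]{G}.

\begin{lemma}\label{lem:hs}
Assume \eqref{ell} and \eqref{hyp} with $p<d$. There is a unique periodic $a_\per$ such that $\ta=a-a_\per$ satisfies
\[
\|\ta\|_{p^*,p}+\sup_{x\in\R^d}\Big(\int_{\R^d}\frac{|\ta(y)|^p}{(1+|y-x|)^p}\,dy\Big)^{1/p}\le C\|\delta a\|_{L^p}.
\]
Moreover, $a_\per$ satisfies \eqref{ell}.
\end{lemma}

\begin{proof}
For a.e.\ $y\in Q$, the sum $E(y)=\sum_k|\delta a(y+k)|^p$ is finite. Let $v$ be the continuous, piecewise multilinear interpolant of $k\mapsto a(y+k)$, so that $\|\nabla v\|_{L^p}^p\le CE(y)$. The Sobolev and Hardy inequalities give a constant $a_\per(y)$ such that, for all $x$,
\[
\|v-a_\per(y)\|_{L^{p^*}}+\big\||\cdot-x|^{-1}(v-a_\per(y))\big\|_{L^p}\le CE(y)^{1/p}.
\]
All norms are equivalent on the multilinear functions on a cell. Therefore
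\[
\Big(\sum_k|\ta(y+k)|^{p^*}\Big)^{p/p^*}+\sum_k\frac{|\ta(y+k)|^p}{(1+|y+k-x|)^p}\le CE(y).
\]
In particular $a_\per(y)=\lim_{|k|\to\infty}a(y+k)$, so $a_\per$ is measurable and satisfies \eqref{ell}. We integrate over $y\in Q$ and use Minkowski's inequality for the first term. Uniqueness holds because $\ell^{p^*}(L^p)$ contains no nonzero periodic function.
\end{proof}

\begin{lemma}\label{lem:adm}
No $\tau<p$ is admissible. The exponent $p$ is admissible if and only if $N^2\in L^{p'}(Q)$. An exponent $\tau>p$ is admissible if and only if $\int_EN^2\le C|E|^{1/\tau}$ for all measurable $E\subset Q$, that is, $N^2\in L^{\tau',\infty}(Q)$. If $N\in L^m(Q)$ with $m>2$, then $\max(p,\frac m{m-2})$ is admissible.
\end{lemma}

\begin{proof}
Small constant functions $\theta$ exclude $\tau<p$. For $\tau=p$, inequality \eqref{adm} is homogeneous and the claim follows by duality. For $\tau>p$, the choice $\theta=1_E$ gives necessity. Conversely,
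\[
\int_Q\theta N^2=\int_0^1\!\!\int_{\{\theta>t\}}N^2\,dx\,dt\le C\int_0^1\Big(t^{-p}\int_Q\theta^p\Big)^{1/\tau}dt\le C\Big(\int_Q\theta^p\Big)^{1/\tau}.
\]
The last claim follows from H\"older's inequality and from $\|\theta\|_{L^\tau}\le\|\theta\|_{L^p}^{p/\tau}$ for $\tau\ge p$.
\end{proof}

Admissible exponents therefore exist, by (F1) below. For an admissible $\tau$, let $\mathcal H$ be the space defined by the norm
\[
\|F\|_{\mathcal H}=\sup_{x\in\R^d}\Big\|\Big(2^{j\gamma}\fint_{B_{2^j}(x)}|F|\Big)_{j\ge0}\Big\|_{\ell^\tau}.
\]

\begin{lemma}\label{lem:h}
Under the assumptions of Theorem \ref{th1}, the function $h=|\ta|N^2$ belongs to $\ell^{d/\gamma}(L^1)\cap\mathcal H$.
\end{lemma}

\begin{proof}
By \eqref{adm}, $(\int_{Q+k}h)^\tau\le C\int_{Q+k}|\ta|^p$. Since $\tau p^*/p=d/\gamma$, Lemma \ref{lem:hs} gives $h\in\ell^{d/\gamma}(L^1)$. Since $\tau\ge1$, Jensen's inequality over the cells gives
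\[
\Big(2^{j\gamma}\fint_{B_{2^j}(x)}h\Big)^\tau\le C2^{-jp}\int_{B_{C2^j}(x)}|\ta|^p .
\]
The sum over $j\ge0$ is bounded by the weighted integral in Lemma \ref{lem:hs}.
\end{proof}

\subsection{Classical estimates and a flux identity}

We use the following results, in which $b$ is measurable and satisfies \eqref{ell}.

\begin{enumerate}[label=(F\arabic*)]
\item (Meyers \cite{M}.) There is $m_0=m_0(d,\lambda,\Lambda)>2$ such that, if $-\dv(b\nabla u)=\dv F$ in $B_{2R}(x)$,
\[
\Big(\fint_{B_R(x)}|\nabla u|^{m_0}\Big)^{1/m_0}\le C[\nabla u]_{x,2R}+C\Big(\fint_{B_{2R}(x)}|F|^{m_0}\Big)^{1/m_0}.
\]
In particular $\|N_b\|_{L^{m_0}(Q)}\le C$ for periodic $b$. We define $t_0$ by $1/t_0+1/m_0=1/2$.
\item (De Giorgi--Nash \cite[Chapter 8]{GT}.) A $b$-harmonic function $u$ in $B_2(x)$ is continuous, and $[\nabla u]_{x,r}\le Cr^{\alpha_0-1}[\nabla u]_{x,2}$ for $r\le1$, with $\alpha_0=\alpha_0(d,\lambda,\Lambda)\in(0,1)$.
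\item (Avellaneda--Lin \cite{AL}; see \cite[Theorem 1]{GNO} for measurable coefficients.) If $b$ is periodic, $u$ is $b$-harmonic in $B_R(x)$ and $1\le r\le R$, then
\begin{equation}\label{lip}
[\nabla u]_{x,r}\le C[\nabla u]_{x,R},
\end{equation}
and $\inf_{\xi\in\R^d}[\nabla u-\nabla W_{b,\xi}]_{x,r}\le C(r/R)^{1/2}[\nabla u]_{x,R}$.
\item (\cite[Chapter 3]{S}.) Let $\Omega$ be of class $C^{1,1}$ and let $u_\per^\e$ solve \eqref{pb} with the coefficient $a_\per$. Extend $u^*$ to $\R^d$ with $\|u^*\|_{H^2(\R^d)}\le C\|f\|_{L^2}$, and let $\rho_\e$ be a standard even mollifier supported in $B_\e$. Then
\[
\|u^\e_\per-u^*\|_{L^2(\Omega)}\le C\e\|f\|_{L^2},\qquad
\big\|\nabla u^\e_\per-(\nabla W_{\per,e_j})^\e\,\rho_\e*\partial_ju^*\big\|_{L^2(\Omega)}\le C\sqrt\e\,\|f\|_{L^2}.
\]
(Inserting a cut-off at distance $\e$ from $\partial\Omega$ changes the second left-hand side by $O(\sqrt\e\|f\|_{L^2})$.)
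\end{enumerate}

The next identity is a form of the one used for the homogenization commutator in \cite{DGO}. For periodic $b$, let $\chi_i=w_{b^T,e_i}$. Let $S_i$ be the usual periodic skew-symmetric potential, which satisfies $b^T(e_i+\nabla\chi_i)=(b^*)^Te_i+\dv S_i$ and $\|S_i\|_{H^1(Q)}\le C$.

\begin{lemma}\label{lem:flux}
Let $u\in H^1_{\rm loc}$, $G\in L^2_{\rm loc}$ and $g=b\nabla u+G$, with $\dv g\in L^2_{\rm loc}$. Then
\[
g=b^*\nabla u+H+\dv K+\chi\dv g,\qquad H_i=G\cdot(e_i+\nabla\chi_i),\quad K_{ik}=S_{ijk}\partial_ju-\chi_ig_k .
\]
In particular $|H|\le N_b|G|$, and $\fint_{B_R(x)}|K|\le C([\nabla u]_{x,R}+[G]_{x,R})$ for $R\ge1$.
\end{lemma}

\begin{proof}
On the one hand, $g\cdot(e_i+\nabla\chi_i)=g_i+\dv(\chi_ig)-\chi_i\dv g$. On the other hand, this quantity equals $(b^*\nabla u)_i+\partial_ju\,\partial_kS_{ijk}+H_i$. By skew-symmetry, $\partial_ju\,\partial_kS_{ijk}=\partial_k(S_{ijk}\partial_ju)$. The bounds follow from the Cauchy--Schwarz inequality.
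\end{proof}

\section{The homogenization problem when $p<d$}\label{s3}

Until Section \ref{s34}, we work under the assumptions of Theorem \ref{th1}. They are also satisfied by $a^T$.

\subsection{Large-scale regularity}

\begin{lemma}\label{lem:dy}
Let $b$ satisfy \eqref{ell}, and assume that \eqref{lip} holds for all $b$-harmonic functions and all $1\le r\le R$. If $r\ge1$ and $-\dv(b\nabla u)=\dv F$ in $B_{2^nr}(x)$, then
\[
[\nabla u]_{x,r}\le C[\nabla u]_{x,2^nr}+C\sum_{j=0}^n[F]_{x,2^jr}.
\]
\end{lemma}

\begin{proof}
We omit the center $x$. Write $F=\sum_jF_j$, with $F_0$ supported in $B_r$ and $F_j$ in $B_{2^jr}\setminus B_{2^{j-1}r}$. Let $u_j\in H^1_0(B_{2^nr})$ solve the equation with datum $F_j$. The energy estimate gives $[\nabla u_j]_\varrho\le C[F]_{2^jr}$ for $2^{j-1}r\le\varrho\le2^nr$. For $j\ge1$, $u_j$ is $b$-harmonic in $B_{2^{j-1}r}$, so \eqref{lip} extends this bound to $\varrho=r$. It remains to apply \eqref{lip} to $u-\sum_ju_j$.
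\end{proof}

\begin{lemma}\label{lem:lip}
Estimate \eqref{lip} holds for $a$-harmonic functions. In particular, an $a$-harmonic function on $\R^d$ such that $[\nabla u]_{0,R}\to0$ as $R\to\infty$ is constant.
\end{lemma}

\begin{proof}
Let $u$ be $a$-harmonic in $B_R(x)$ and put $E(r)=[\nabla u]_{x,r}$. Lemma \ref{lem:hs} gives $\fint_{B_r(x)}|\ta|^p\le Cr^{p-d}$ for $r\ge1$. As $\ta$ is bounded, (F1) and H\"older's inequality yield $s>0$ such that $[\ta\nabla u]_{x,r}\le Cr^{-s}E(2r)$ for $1\le r\le R/2$.

Let $1\le r_0\le R$ and $\bar E=\sup_{r_0\le r\le R}E(r)$. For $r_0\le r\le R/2$, we apply Lemma \ref{lem:dy} to the equation $-\dv(a_\per\nabla u)=\dv(\ta\nabla u)$, with $R/4<2^nr\le R/2$. Since $E(r)\le CE(R)$ for $r\ge R/4$, we obtain $\bar E\le CE(R)+Cr_0^{-s}\bar E$. A large fixed $r_0$ absorbs the last term. For $1\le r\le r_0$ we use $E(r)\le r_0^{d/2}E(\min(r_0,R))$.
\end{proof}

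\subsection{Well-posedness in the non-periodic setting}

For $F\in L^2(\R^d)$, let $TF=\nabla u\in L^2(\R^d)$ be given by the Lax--Milgram solution of
\begin{equation}\label{gen}
-\dv(a\nabla u)=\dv F\quad\text{in }\R^d.
\end{equation}
The following proposition is a counterpart, for measurable coefficients, of estimates in \cite{BLL18,JL}. Its proof is the real-variable method of Caffarelli and Peral \cite{CP}, stopped at the unit scale as in \cite{AKM,GNO}.

\begin{prop}\label{prop:cz}
For $1<r<\infty$, $T$ extends to a bounded operator on $\ell^r(L^2)$. For $F$ in this space, $TF$ is the only gradient solving \eqref{gen} such that $[\nabla u]_{0,R}\to0$. If $(M_m)$ holds, $T$ is also bounded on $\ell^r(L^m)$ and $\ell^r(L^{m'})$, and all these extensions agree on their common domains.
\end{prop}

\begin{proof}
Let $r>2$ and let $F\in L^2$. Let $U$ and $\Phi$ be the step functions equal to $\int_{Q+k}|TF|^2$ and $\int_{Q+k}|F|^2$ on $Q+k$. Let $M$ be the uncentered maximal operator over cubes that are unions of cells.

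Fix $t>0$ and $0<\eta<1$. The set $\{MU>t\}$ has finite measure, and we split it into maximal dyadic cubes $I$ of side at least $1$. The parent of $I$ lies in $3I$ and meets $\{MU\le t\}$, so $\fint_{3I}U\le t$. Suppose that $I$ meets $\{M\Phi\le\eta t\}$, and put $F_1=F1_{3I}$. Then $\int|TF_1|^2\le C\eta t|I|$. The field $T(F-F_1)$ is the gradient of an $a$-harmonic function in $3I$, and its mean square there is at most $Ct$. By Lemma \ref{lem:lip}, $\int_{Q+k}|T(F-F_1)|^2\le C_1t$ for every cell of $I$. With $C_2=2C_1+2$, every cell of $I$ on which $U>C_2t$ thus satisfies $\int_{Q+k}|TF_1|^2>t$. There are at most $C\eta|I|$ such cells. Hence
\[
|\{U>C_2t\}|\le C\eta\,|\{MU>t\}|+|\{M\Phi>\eta t\}| .
\]
We integrate against $t^{r/2-1}dt$ and use the maximal theorem in $L^{r/2}$. The norm $\|U\|_{L^{r/2}}$ is finite because $\ell^1\subset\ell^{r/2}$, so a small $\eta$ gives $\|TF\|_{r,2}\le C\|F\|_{r,2}$.

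The adjoint of $T$ is the operator associated with $a^T$, which settles the case $r<2$. Under $(M_m)$ we have $\|TF\|_{r,m}\le C(\|TF\|_{r,2}+\|F\|_{r,m})\le C\|F\|_{r,m}$, and duality gives the bound in $\ell^r(L^{m'})$. The extensions agree because the truncations $F1_{B_n\cap\{|F|\le n\}}$ converge to $F$ in each of these spaces that contains $F$. Finally, fields in $\ell^r(L^2)$ have vanishing averages at infinity, and uniqueness follows from Lemma \ref{lem:lip}.
\end{proof}

\subsection{Existence of the corrector and homogenization results}

\begin{proof}[Proof of Theorem \ref{th1}]
We take $|q|=1$, drop the index $q$, and write $W=q\cdot x+w=W_\per+\tw$.

\step{Step 1: Construction.} The corrector equation is \eqref{gen} for $\tw$, with $F=\ta\nabla W_\per$. Since $|F|^2\le Ch$, Lemma \ref{lem:h} shows that $F\in\ell^{2d/\gamma}(L^2)$. We define $\nabla\tw=TF$, which belongs to the same space. Put $c_i(x)=2^{i\gamma}\fint_{B_{2^i}(x)}h$. Lemma \ref{lem:dy} with $n\to\infty$ and the Cauchy--Schwarz inequality give
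\[
2^{j\gamma}[\nabla\tw]_{x,2^j}^2\le C\Big(\sum_{i\ge j}2^{(j-i)\gamma/2}c_i(x)^{1/2}\Big)^2\le C\sum_{i\ge j}2^{(j-i)\gamma/2}c_i(x).
\]
Thus $|\nabla\tw|^2\in\mathcal H$. Strict sublinearity will follow from \eqref{growth}. The difference of two solutions of \eqref{cor} is constant, by Caccioppoli's inequality and Lemma \ref{lem:lip}.

\step{Step 2: Reduction to constant coefficients.} The field $\tilde g=a\nabla W-a_\per\nabla W_\per=a_\per\nabla\tw+\ta\nabla W$ is divergence-free and belongs to $\ell^{2d/\gamma}(L^2)$. Lemma \ref{lem:flux} with $G=\ta\nabla W$ gives
\begin{equation}\label{id}
\tilde g=a^*\nabla\tw+H+\dv K .
\end{equation}
Both $|G|^2$ and $|H|\le|\ta|N^2+|\ta|N|\nabla\tw|$ are bounded by $C(h+|\nabla\tw|^2)$. Therefore
\begin{equation}\label{HK}
H\in\mathcal H,\qquad\fint_{B_R(x)}|K|\le CR^{-\gamma/2}\quad\text{for }R\ge1.
\end{equation}
The point is that $H$ decays like the \emph{square} of $\nabla\tw$.

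Let $D=a^*\nabla$ and $L=\dv D$. Proposition \ref{prop:cz}, applied to the constant coefficient $a^*$, gives a skew-symmetric $\tilde\sigma$ with
\[
L\tilde\sigma_{jk}=D_k\tilde g_j-D_j\tilde g_k,\qquad\nabla\tilde\sigma\in\ell^{2d/\gamma}(L^2).
\]
The field $\dv\tilde\sigma-\tilde g$ is annihilated by $L$ and has vanishing averages at infinity, so it is zero. Let $\sigma_\per$ be the periodic solution of the same equation with $a_\per\nabla W_\per-a^*q$ in place of $\tilde g$. Then $\sigma=\sigma_\per+\tilde\sigma$ is skew-symmetric and $\dv\sigma=a\nabla W-a^*q$.

We insert \eqref{id} in $\dv\tilde g=0$ and in the equation for $\tilde\sigma$, where the terms $D_kD_j\tw$ cancel. If $v$ is $\tw$ or an entry of $\tilde\sigma$, we find
\begin{equation}\label{Lv}
Lv=\dv H'+\partial_j\partial_kK'_{jk},
\end{equation}
where $H'$ and $K'$ are constant linear combinations of the entries of $H$ and $K$. They satisfy \eqref{HK}.

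\step{Step 3: Growth of $w$ and $\sigma$.} We decompose the scales with the heat kernel $P_t$ of $L$, as in \cite{AKM}. For $j\in\Z$, $4^j\le t\le4^{j+1}$ and $n\le3$, the Gaussian decay gives
\begin{equation}\label{heat}
|\nabla^nP_t*F(x)|\le C2^{-jn}\sum_{i\ge j}2^{j-i}\fint_{B_{2^i}(x)}|F| .
\end{equation}
Let $v$ be as in \eqref{Lv} and $v_j=P_{4^j}*v$. We integrate $\partial_t(P_t*v)=P_t*Lv$ over $[4^j,4^{j+1}]$. By \eqref{HK} and \eqref{heat}, for $j\ge0$,
\[
|v_{j+1}-v_j|(x)\le2^{j(1-\gamma)}c_j'(x)+C2^{-j\gamma/2},\qquad|\nabla v_{j+1}-\nabla v_j|\le C2^{-j\gamma}+C2^{-j},
\]
where $\sup_x\|c'(x)\|_{\ell^\tau}\le C$. Summing the first bound over $j<J$, H\"older's inequality gives $|v_J-v_0|\le C\mu(2^J)$. Summing the second over $j\ge J$, and using $\nabla v_j\to0$, gives $2^J|\nabla v_J|\le C\mu(2^J)$. We choose $J$ with $2^{J-1}<2+|x-y|\le2^J$ and obtain
\[
|P_1*v(x)-P_1*v(y)|\le C\mu(2+|x-y|).
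\]
Since $P_1*w_\per$ and $P_1*\sigma_\per$ are bounded, this also holds when $v$ is $w$ or an entry of $\sigma$.

For such a $v$ we have $Lv=\dv Y$ with $|Y|\le C(1+|\nabla W|)$. As $\nabla W\in\ell^\infty(L^2)$, (F2) gives $\fint_{B_r(x)}|Y|\le C\max(1,r^{\alpha_0-1})$ for all $r>0$. Then \eqref{heat} yields $|\partial_tP_t*v|\le Ct^{-1+\alpha_0/2}$ for $t\le1$. Hence $v$ is continuous and $|v-P_1*v|\le C$. This proves \eqref{growth}, together with the same estimate for $\sigma$.

\step{Step 4: The error in $L^2$.} Let $\beta=\min(1,\gamma)$ and $r=d/\beta$. We have $r\ge d/\gamma$, so $h\in\ell^r(L^1)$ and $\|\rho_\e*h^\e\|_{L^r}=\e^\beta\|\rho_1*h\|_{L^r}\le C\e^\beta$. We also have $r\ge d$, so $H^1(\R^d)\subset L^{2r'}(\R^d)$. By (F4) and Jensen's inequality,
\begin{equation}\label{conc}
\int_\Omega|\ta^\e||\nabla u^\e_\per|^2\le C\e\|f\|_{L^2}^2+C\int_{\R^d}(\rho_\e*h^\e)|\nabla u^*|^2\le C\e^\beta\|f\|_{L^2}^2 .
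\end{equation}
Given $\varphi\in L^2(\Omega)$, let $z$ solve \eqref{pb} with the coefficient $a_\per^T$ and the datum $\varphi$. It satisfies the analogue of \eqref{conc}. We have
\[
\int_\Omega\varphi\,(u^\e-u^\e_\per)=-\int_\Omega\ta^\e\nabla u^\e_\per\cdot\nabla z-\int_\Omega\ta^\e\nabla(u^\e-u^\e_\per)\cdot\nabla z .
\]
The energy estimate gives $\|\nabla(u^\e-u^\e_\per)\|_{L^2}\le C\|\ta^\e\nabla u^\e_\per\|_{L^2}$. Both terms are therefore bounded by
\[
C\big\||\ta^\e|^{1/2}\nabla u^\e_\per\big\|_{L^2}\big\||\ta^\e|^{1/2}\nabla z\big\|_{L^2}\le C\e^\beta\|f\|_{L^2}\|\varphi\|_{L^2}.
\]
With (F4), this proves the first estimate in (ii).

\step{Step 5: The remainder.} By density we may take $f$ smooth. Normalize $\sigma(0)=0$. By Step 3, $\e w_{e_j}^\e$ and $\e\sigma_{e_j}^\e$ are bounded by $C\e\mu(1/\e)$ on $\Omega$. The relation $\dv\sigma_{e_j}=a(e_j+\nabla w_{e_j})-a^*e_j$ and the skew-symmetry of $\sigma_{e_j}$ give the usual equation
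\[
-\dv(a^\e\nabla R^\e)=\dv\Big(\e\big(w_{e_j}^\e a^\e-\sigma_{e_j}^\e\big)\nabla\partial_ju^*\Big).
\]
Step 4 gives $\|R^\e\|_{L^2(\Omega)}\le C\e\mu(1/\e)\|f\|_{L^2}$, and Caccioppoli's inequality completes the proof of (ii).

\step{Step 6: Structure of the gradient.} Assume $(M_m)$ and put $s=m/(m-2)$. Then $\nabla W\in\ell^\infty(L^m)$. Since $\nabla W(\cdot+k)\to\nabla W_\per$ in $L^2(Q)$ as $|k|\to\infty$, we get $\nabla W_\per\in L^m(Q)$. The same holds for $a^T$, so $\tau=\max(p,s)$ is admissible by Lemma \ref{lem:adm}. We have
\[
\nabla\tw=T(\ta\nabla W_\per),\qquad\delta_i\nabla\tw=T\big(\delta_ia\,\nabla W(\cdot+e_i)\big).
\]
Indeed, the function $\delta_iW$ solves \eqref{gen} with the second datum, this datum belongs to $\ell^{\max(p,2s)}(L^2)$, and $\nabla\delta_iW=\delta_i\nabla\tw$ has vanishing averages. Since $1/m'=1/s+1/m$, the $L^{m'}(Q+k)$ norms of the two data are bounded by $C\|\ta\|_{L^p(Q+k)}^{p/\tau}$ and $C\|\delta a\|_{L^p(Q+k)}^{p/\tau}$. These sequences belong to $\ell^{d/\gamma}$ and $\ell^\tau$ respectively, and Proposition \ref{prop:cz} applies.

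If $a\in C^{0,\alpha}$, so is $a_\per$, as a limit of translates of $a$. Schauder estimates then give $\nabla W,\nabla W_\per\in C^{0,\alpha}$. The two data belong to $\ell^{p^*}(L^p)$ and $L^p$, and we use Proposition \ref{prop:cz} with $m=\max(p,p')$.
\end{proof}

\subsection{Optimality}\label{s34}

Let $a_\per$ be symmetric. Let $B$ be a ball whose closed concentric double $\overline{2B}$ does not contain $0$, and let $\zeta\in C_c^\infty(B)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $\frac12B$. Let $R_n\to\infty$ and $B^n=\{R_nx:x\in B\}$, with the balls $2B^n$ pairwise disjoint. Given periodic functions $\theta_n$ with values in $[0,1]$ and $0<\kappa\le1/2$, we set
\begin{equation}\label{pert}
a=(1-\vartheta)a_\per,\qquad\vartheta=\kappa\sum_n\theta_n\,\zeta(\cdot/R_n),\qquad\Psi_n=\int_Q\theta_nN^2 .
\end{equation}
We assume that, for some index $i$ and all large $n$,
\begin{equation}\label{pert2}
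\Psi_n\ge\frac1{R_n},\qquad\int_Q\theta_n|\nabla W_{\per,e_i}|^2\ge\frac{\Psi_n}{2d}.
\end{equation}
The next lemma does not use \eqref{hyp}, and it will serve again in Section \ref{s4}.

\begin{lemma}\label{lem:low}
There are $\kappa,c,C>0$, depending only on $d,\lambda,\Lambda$, with the following property. Suppose that $W=W_{\per,e_i}+\tw$ is $a$-harmonic and $[\nabla\tw]_{0,R}\to0$. Then the field $H$ in \eqref{id} vanishes outside $\bigcup_nB^n$ and, for large $n$,
\[
-\fint_{B^n}H_i\ge c\Psi_n,\qquad\fint_{B^n}|H|\le C\Psi_n .
\]
\end{lemma}

\begin{proof}
Write $W_\per=W_{\per,e_i}$. Since $H_j=-\vartheta\,a_\per\nabla W\cdot\nabla W_{\per,e_j}$, we have
\[
-H_i\ge\tfrac\lambda2\vartheta|\nabla W_\per|^2-C\vartheta|\nabla\tw|^2,\qquad|H|\le C\vartheta\big(N^2+|\nabla\tw|^2\big).
\]
For large $n$, $\fint_{B^n}\vartheta|\nabla W_\per|^2\ge c\kappa\Psi_n$ and $\fint_{B^n}\vartheta N^2\le C\kappa\Psi_n$. It is thus enough to prove that $\fint_{B^n}\vartheta|\nabla\tw|^2\le(C\kappa^3+o(1))\Psi_n$, and then to fix $\kappa$ small.

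In $2B^n$, write $\tw=v+z$, where $v$ is $a_\per$-harmonic and $z\in H^1_0(2B^n)$. Then $\fint_{2B^n}|\nabla v|^2=o(1)$. By (F3), for each cell $Q+k$ that meets $B^n$ there is $\xi$ such that $|\xi|=o(1)$ and $\int_{Q+k}|\nabla v-\nabla W_{\per,\xi}|^2=o(1/R_n)$, uniformly in $k$. Hence $\fint_{B^n}\vartheta|\nabla v|^2=o(\Psi_n+1/R_n)=o(\Psi_n)$. Next, $-\dv(a\nabla z)=\dv(\ta\nabla(W_\per+v))$ in $2B^n$, so
\[
\int_{B^n}\vartheta|\nabla z|^2\le\kappa\int_{2B^n}|\nabla z|^2\le C\kappa^2\int_{B^n}\vartheta\big(N^2+|\nabla v|^2\big)\le(C\kappa^3+o(1))|B^n|\Psi_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\textbf{Step 1: The coefficient.} As $\tau=(d-p)/\beta$ is not admissible, there are $\theta_n$ such that, with $t_n=\int_Q\theta_n^p$, the ratio $\Theta_n=\Psi_nt_n^{-1/\tau}$ tends to infinity. Define $R_n$ by $R_n^{d-p}t_n=\Theta_n^{-\tau/2}$. Then
\begin{equation}\label{psi}
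\Psi_n=\Theta_n^{1/2}R_n^{-\beta},
\end{equation}
and $R_n\to\infty$ because $\Psi_n$ is bounded. Choose $B$ with $\overline{2B}\subset\Omega\setminus\{0\}$. After extracting a subsequence, the balls $2B^n$ are disjoint, \eqref{pert2} holds for some $i$, and $\sum_n(R_n^{d-p}t_n)^{1/p}<\infty$. Define $a$ by \eqref{pert}, with $\kappa$ given by Lemma \ref{lem:low}. Since $\theta_n$ and $a_\per$ are periodic,
\[
\|\delta a\|_{L^p}\le C\sum_nR_n^{-1}(R_n^dt_n)^{1/p}<\infty .
\]
The periodic part of $a$ is $a_\per$, because $\vartheta$ vanishes on a half-space.

\step{Step 2: The error.} Take $u^*\in C_c^\infty(2B)$ equal to $x_i$ near $\overline B$, and let $f=-\dv(a^*\nabla u^*)$ and $\e=1/R_n$. We use $v=u^\e_\per$ in the variational formula $\int fu^\e=\max_{v\in H^1_0}\int(2fv-a^\e\nabla v\cdot\nabla v)$. This gives
\[
\int_\Omega f\,(u^\e-u^\e_\per)\ge\lambda\int_B\vartheta^\e|\nabla u^\e_\per|^2 .
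\]
By (F4), $\|\nabla u^\e_\per-(\nabla W_{\per,e_i})^\e\|_{L^2(B)}^2\le C\e$ and $\|u^\e_\per-u^*\|_{L^2}\le C\e$. Therefore $\int f(u^\e-u^*)\ge c\Psi_n-C\e$, and the first claim follows from \eqref{psi}.

\step{Step 3: The corrector.} Let $\tw=\tw_{e_i}$ and $X_n=R_n^{-1}\inf_{c'\in\R}\fint_{2B^n}|\tw-c'|$. We test $\dv\tilde g=0$ with $\psi=R_nu^*(\cdot/R_n)$ and use \eqref{id}:
\[
\int_{B^n}H_i=\int H\cdot\nabla\psi=\int(\tw-c')\,L\psi+\int K:\nabla^2\psi .
\]
Lemma \ref{lem:low} and \eqref{HK}, the latter for any admissible exponent, give $c\Psi_n\le CX_n+o(1/R_n)$. Hence $R_n^\beta X_n\to\infty$. On the other hand, $w_{e_i}=O(|x|^{1-\beta})$ would imply $X_n=O(R_n^{-\beta})$. So would $\nabla\tw\in\ell^{d/\beta}(L^1)$, by the Poincar\'e and H\"older inequalities.
\end{proof}

\begin{remark}\label{rem:cyl}
The following background is a periodic version of Meyers' example \cite{M}. Let $0<\nu<1$ and, for $x\in Q$, let $x'=(x_1-\frac12,x_2-\frac12)$. In the cylinder $\{|x'|<\frac14\}$, let $a_\per$ have the eigenvalue $1/\nu$ in the radial direction, $\nu$ in the angular direction, and $1$ in the directions $e_3,\dots,e_d$. Let $a_\per=I$ in the rest of $Q$. For $j=1,2$, up to a constant, $W_{\per,e_j}$ equals $\frac12+x_j'(4|x'|)^{\nu-1}$ in the cylinder and $x_j$ outside. Thus $a^*=I$ and $N\simeq|x'|^{\nu-1}$, so that $\sup_{|E|=t}\int_EN^2\simeq t^\nu$. If $\nu<1/p$, the least admissible exponent is $1/\nu$, and the optimal rate is exactly $\e^{\min(1,\nu(d-p))}$.
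\end{remark}

\begin{remark}\label{rem:end}
Let $\Gamma$ be smooth with $|\nabla^2\Gamma|\le1/(4d)$, and set
\[
a=\operatorname{diag}\Big(1-\frac{\Delta\Gamma}{1+\partial_1^2\Gamma},1,\dots,1\Big).
\]
The field $a\nabla(x_1+\partial_1\Gamma)=e_1+\nabla\partial_1\Gamma-e_1\Delta\Gamma$ is divergence-free. Hence $w_{e_1}=\partial_1\Gamma$ whenever this function is strictly sublinear.

(a) \emph{The power of the logarithm in \eqref{growth} cannot be lowered when $d\ge3$ and $\tau=p=d/2$.} Take $\Gamma=\kappa x_1(\log(e+|x|^2))^s$, with $\kappa$ small and $0<s<1-1/p$. Then $|\nabla a|=O(|x|^{-2}(\log|x|)^{s-1})$, so $\delta a\in L^p$ and $a_\per=I$. The corrector grows like $(\log|x|)^s$.

(b) \emph{For $p=1$, the conclusion $\delta\nabla\tw_q\in L^1$ fails for some Lipschitz coefficient.} Cutting off and mollifying the fundamental solution of $\Delta$ gives nonzero $\Gamma_n\in C_c^\infty(Q)$ with $\|\partial_1^2\Gamma_n\|_{L^1}\ge2^n\|\Delta\Gamma_n\|_{L^1}$. We normalize them so that $\|\Gamma_n\|_{C^3}\le1/(4d)$, and choose integers $J_n$ with $1\le J_n\|\partial_1^2\Gamma_n\|_{L^1}\le2$. Let $\Gamma$ consist of $J_n$ translates of $\Gamma_n$ for each $n$, placed in distinct cells $Q+2k$. Then $a$ is Lipschitz and $a-I\in L^1$, while $\|\delta_1\partial_1w_{e_1}\|_{L^1}=2\|\partial_1^2\Gamma\|_{L^1}=\infty$.
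\end{remark}

\section{The homogenization problem when $p\ge d$}\label{s4}

\subsection{Identification of the limits}

We recall three facts from \cite{T}. Uniformly bounded and elliptic sequences are compact for H-convergence. Convergence in $L^1$ implies H-convergence. If $A_n$ H-converges to $A$ in $\Omega$, if $v_n\rightharpoonup v$ in $H^1(\Omega')$ with $\Omega'\subset\Omega$, and if $\dv(A_n\nabla v_n)$ converges strongly in $H^{-1}(\Omega')$, then $A_n\nabla v_n\rightharpoonup A\nabla v$ in $L^2(\Omega')$.

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step 1: Proof of (i).} By compactness, it suffices to assume that $\bar a^{\e}$ H-converges to $A$ along $\e=\e_n$, and to prove the same for $a^{\e}$. By density we take $f\in L^\infty(\Omega)$. Along a subsequence, $u^\e\rightharpoonup u$ in $H^1_0$ and $g_\e=a^\e\nabla u^\e\rightharpoonup g$ in $L^2$. We must show that $g=A\nabla u$ in every $\Omega'\Subset\Omega$.

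For $J\ge1$, put $v_\e=\rho_{\e J}*u^\e$ and $r_\e=\rho_{\e J}*g_\e-\bar a^\e\nabla v_\e$. Let $x\in\Omega'$ with $x/\e\in Q+k$. We apply Lemma \ref{lem:flux}, rescaled, with $b=a_k$ and $G=(a-a_k)^\e\nabla u^\e$, and test it with $\rho_{\e J}(x-\cdot)$. We obtain
\[
|r_\e(x)|\le C\big(\omega(x/\e)+J^{-1}\big)[\nabla u^\e]_{x,\e J}+C\e\|f\|_{L^\infty},
\]
where $\omega(y)=[\,|a-a_k|N_{a_k}]_{y,J}$ for $y\in Q+k$. By (F1), and by telescoping along lattice paths,
\[
\omega(y)^{t_0}\le C\fint_{B_J(y)}|a-a_k|\le C\int_{B_{CJ}(y)}|\delta a| .
\]
For fixed $J$, the hypothesis thus gives $\omega(\cdot/\e)\to0$ in $L^{t_0}(\Omega')$. By (F1) again, $x\mapsto[\nabla u^\e]_{x,\e J}$ is bounded in $L^{m_0}(\Omega')$. Hence $\limsup_\e\|r_\e\|_{L^2(\Omega')}\le C/J$.

We now let $J=J(\e)\to\infty$ so slowly that $\e J\to0$ and $r_\e\to0$ in $L^2(\Omega')$. Then $v_\e\rightharpoonup u$ in $H^1(\Omega')$ and $\bar a^\e\nabla v_\e\rightharpoonup g$. Moreover $\dv(\bar a^\e\nabla v_\e)=-\rho_{\e J}*f-\dv r_\e$ converges strongly in $H^{-1}(\Omega')$. It follows that $g=A\nabla u$.

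\step{Step 2: Proof of (ii).} For periodic $b$ and $b'$ we have $e_i\cdot(b^*-b'^*)e_j=\int_Q(b-b')\nabla W_{b,e_j}\cdot\nabla W_{b'^T,e_i}$. By (F1),
\begin{equation}\label{cont}
|b^*-b'^*|\le C\|b-b'\|_{L^1(Q)}^{2/t_0}.
\end{equation}
For an integer $n\ge1$, let $Q_n=(-n,n)^d$, and let $b_n$ be the average of the $a_k$ over the cells of $Q_n$. The discrete $\ell^1$ Poincar\'e inequality, applied to $k\mapsto a(y+k)$ and integrated in $y\in Q$, gives
\begin{equation}\label{poin}
\fint_{Q_n}|a-b_n|\le C\omega_n,\qquad\text{where }\omega_n=n^{1-d}\int_{Q_n}|\delta a| .
\end{equation}
By \eqref{cont} and Jensen's inequality, $\fint_{Q_n}|\bar a-b_n^*|\le C\omega_n^{2/t_0}$. If $\delta a\in L^d$, then $\limsup\omega_n\le C\|\delta a\|_{L^d(\R^d\setminus B_R)}$ for every $R$, so $\omega_n\to0$. Given $R\ge1$ and $n=\lceil R/\e\rceil$, we deduce that $\bar a^\e-b_n^*\to0$ in $L^1(B_R)$. Averaging over $B_1$ gives $A_{1/\e}-b_n^*\to0$. Hence $\bar a^\e-A_{1/\e}\to0$ in $L^1_{\rm loc}$, and (i) identifies the H-limits. Finally, two constant matrices define the same operator exactly when their symmetric parts coincide.

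\step{Step 3: Proof of (iii).} The hypothesis gives $\sum_j\omega_{2^j}\le C\int|\delta a|(1+|x|)^{1-d}<\infty$. By \eqref{poin}, $\|b_{2n}-b_n\|_{L^1(Q)}\le C(\omega_n+\omega_{2n})$. So $b_{2^j}$ converges in $L^1(Q)$ to some $a_\per$, and $\fint_{B_R}|a-a_\per|\to0$. By \eqref{cont}, $\bar a^\e\to a_\per^*$ in $L^1_{\rm loc}$, and we conclude by (i) or by \cite{BDL}. The hypothesis holds for $\delta a\in L^{d,1}$ because $(1+|x|)^{1-d}\in L^{d',\infty}$. For $p<d$ we have $L^p\cap L^\infty\subset L^{d,1}$.

\step{Step 4: Proof of (iv).} Let $F\in L^1_{\rm loc}$ with $\delta F\in L^{d,1}$. The argument of Step 3, centered at $k\in\Z^d$, gives a periodic $F_\per$ with
\begin{equation}\label{riesz}
\int_{Q+k}|F-F_\per|\le C\int\frac{|\delta F(y)|}{(1+|y-k|)^{d-1}}\,dy\le C\|\delta F\|_{L^{d,1}} .
\end{equation}
The function $F_\per$ does not depend on $k$, since it is characterized by $\fint_{B_R}|F-F_\per|\to0$. The middle term tends to $0$ as $|k|\to\infty$, by density of compactly supported functions in $L^{d,1}$.

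Let $X$ be the space of functions $F$ such that $\|F\|_X=\|F\|_{C^{0,\alpha/2}(\R^d)}+\|\delta F\|_{L^{d,1}}$ is finite and $\|F\|_{C^{0,\alpha/2}(B_1(x))}\to0$ as $|x|\to\infty$. It is a Banach algebra, stable under multiplication by periodic $C^{0,\alpha}$ functions. By \eqref{riesz}, $a_\per$ is a limit of translates of $a$. So $a_\per\in C^{0,\alpha}$, $\ta\to0$ at infinity, and $\ta\in X$ by interpolation. Let $\eta_R$ be a standard cut-off function between $B_R$ and $B_{2R}$. Since $\|\delta\eta_R\|_{L^{d,1}}\le C$, we have $(1-\eta_R)F\to0$ in $X$ for every $F\in X$.

The operator $T_\per$ associated with $a_\per$ commutes with $\delta$. It is bounded on $L^r$ for $1<r<\infty$ by Proposition \ref{prop:cz}, hence on $L^{d,1}$ by interpolation. If $F\in X$ has compact support, then $T_\per F\in L^2$ has zero periodic part. Estimate \eqref{riesz} for $T_\per F$ and the interior Schauder estimate, with the $L^1$ norm of the gradient on its right-hand side, give $T_\per F\in X$ and $\|T_\per F\|_X\le C\|F\|_X$. By density, $T_\per$ is bounded on $X$.

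For large $R$, the contraction principle now gives $\nabla v\in X$ such that
\[
\nabla v=T_\per\big((1-\eta_R)\ta\,(\nabla W_{\per,q}+\nabla v)\big).
\]
Let $z$, with $\nabla z\in L^2$, solve \eqref{gen} with the datum $\eta_R\ta(\nabla W_{\per,q}+\nabla v)$. Then $W_{\per,q}+v+z$ is $a$-harmonic. By Schauder estimates, $\nabla(v+z)$ is bounded and tends to $0$ at infinity. Thus $w_{\per,q}+v+z$ solves \eqref{cor}.
\end{proof}

\subsection{Counter-examples}

\begin{prop}\label{prop:ce}
There exist symmetric, bounded and elliptic coefficients with each of the following properties.
\begin{enumerate}[label=(\alph*)]
\item $a$ is measurable, $\delta a\in L^{d,1}$, and \eqref{cor} has no solution for $q=e_1$.
\item $a$ is Lipschitz, $a\to I$ at infinity, $\delta a\in L^d$, and \eqref{cor} has no solution for $q=e_1$.
\item Given a bounded non-increasing $g\ge0$ with $g(|\cdot|)\notin L^{d,1}$, $a$ is Lipschitz, $|\delta_ia(x)|\le g(|x|)$ for all $i$, and $u^\e$ does not converge unless $f=0$.
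\item $a$ is Lipschitz, $\delta a\in L^p$ for all $p>d$, and every symmetric measurable field $A$ with $\lambda I\le A\le\Lambda I$ is the H-limit of $a(\cdot/\e_n)$ for some sequence $\e_n\to0$.
\end{enumerate}
\end{prop}

By (c), $L^{d,1}$ cannot be replaced in Theorem \ref{th3} (iii) by any rearrangement-invariant space containing a bounded function outside $L^{d,1}$.

\begin{proof}
\textbf{(a) and (b).} We use \eqref{pert} with $i=1$, $R_n=10^n$ and $B=B_\varrho(e_1)$, where $\varrho<1/8$ is small. For (a), $a_\per$ is that of Remark \ref{rem:cyl} with $\nu<1/d$, and $\theta_n$ is the indicator function of $\{|x'|<\frac14n^{-1/(2\nu)}\}$. The discrete gradient of the $n$-th term is $O(1/R_n)$ and is supported in a set of measure $O(R_n^dn^{-1/\nu})$. Hence $\|\delta a\|_{L^{d,1}}\le C\sum_nn^{-1/(\nu d)}<\infty$. For (b), $a_\per=I$ and $\theta_n=1/n$, so that $\|\delta a\|_{L^d}^d\le C\sum_nn^{-d}<\infty$. In both cases $a^*=I$, $\Psi_n\simeq1/n$, and \eqref{pert2} holds.

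Suppose that $w_{\per,e_1}+\tw$ solves \eqref{cor}. Since $\Psi_n\to0$, we have $[\ta\nabla W_{\per,e_1}]_{0,R}\to0$. Caccioppoli's inequality then gives $[\nabla\tw]_{0,R}\to0$, and Lemma \ref{lem:low} applies. The function $\psi=-x_1/|x|^d$ is harmonic away from $0$, and $|R_n^d\nabla\psi-(d-1)e_1|\le C\varrho$ on $B^n$. For $\varrho$ small and $n$ large, it follows that
\begin{equation}\label{neg}
\int_{B^n}H\cdot\nabla\psi\le-c\Psi_n .
\end{equation}
Let $\psi_n$ be the product of $\psi$ and a standard cut-off function equal to $1$ on $B_{2R_n}\setminus B_1$ and supported in $B_{3R_n}\setminus B_{1/2}$. Testing $\dv\tilde g=0$ with $\psi_n$ and using \eqref{id}, we get
\[
\sum_{l\le n}\int_{B^l}H\cdot\nabla\psi=\int\tw\,\Delta\psi_n+\int K:\nabla^2\psi_n .
\]
Here $|\nabla^2\psi_n|\le C|x|^{-d-1}$, and $\Delta\psi_n$ is supported in $B_1\cup(B_{3R_n}\setminus B_{2R_n})$. We also have $|\tw|\le C(1+|x|)$ and $\sup_{R\ge1}\fint_{B_R}|K|<\infty$. The right-hand side is therefore bounded in $n$. By \eqref{neg}, the left-hand side tends to $-\infty$, a contradiction.

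\step{(c).} The hypothesis means that $\int_0^\infty g=\infty$. By monotonicity, $\min(g(r+1),(1+r)^{-1})$ is not integrable either. Multiplying it by a factor that decreases slowly from $1$ to $0$, we get a non-integrable $g_1\ge0$ with $g_1(r)\le g(r+1)$ and $rg_1(r)\to0$. Take $a(x)=(2+\sin\int_0^{|x|}g_1)I$. Then $|\delta_ia(x)|\le g(|x|)$, and $a(x/\e)-a(e_1/\e)\to0$ for every $x\neq0$. So $sI$ is an H-limit for every $s\in[1,3]$.

\step{(d).} Choose smooth symmetric fields $A_n$ with $\lambda I\le A_n\le\Lambda I$, such that $A_n-\lambda I$ has compact support in $\R^d\setminus\{0\}$ and every $A$ as in (d) is the limit in $L^1_{\rm loc}$ of a subsequence. Put $a=\lambda I+\sum_n(A_n-\lambda I)(\cdot/R_n)$. We let $R_n$ grow so fast that the supports are disjoint, that $a(R_n\,\cdot)=A_n$ on $\{1/n<|x|<n\}$, and that $R_n^{d/p-1}\|\nabla A_n\|_{L^p}\le2^{-n}$ for all $p\in[d+1/n,\infty]$. Then $\nabla a\in L^p$ for all $p\in(d,\infty]$, and the claim follows by taking a subsequence of $\e=1/R_n$.
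\end{proof}

\end{document}
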